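\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\lev}{\mathbf{lev}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
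\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The continuity of $p$-rationality in blocks]
{The continuity of $p$-rationality in blocks and a sharp lower bound for height-zero characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a finite group with defect group $D$, and write $\exp(D/D')=p^a$. For odd $p$, we prove that the $p$-rationality levels above $1$ taken by the height-zero characters of $B$ are exactly $2,\dots,a$. For every $p$ and $a\ge2$, we show that $B$ has at least $\frac{p^a-1}{p-1}+p-1$ characters of height zero, and we determine when equality holds. The key is a congruence that reads the level of a character from the linear constituents of its restriction to $D$. It also proves, for odd $p$, conjectures of Navarro--Tiep and of Hung--Schaeffer Fry on fields of values.
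\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $\chi$ a character of a finite group $G$. The \emph{conductor} $c(\chi)$ is the least $n$ for which the cyclotomic field $\QQ_n$ contains the values of $\chi$. The \emph{$p$-rationality level} of $\chi$ is $\lev(\chi)=\log_p(c(\chi)_p)$.

Let $P$ be a Sylow $p$-subgroup of $G$. Hung \cite{Hung} proved that, for $p=2$, the irreducible characters of $p'$-degree take every level from $2$ to $\log_p\exp(P/P')$, and deduced that $|\Irr_{2'}(G)|\ge\exp(P/P')$. He conjectured this \emph{continuity of $p$-rationality} for all primes, together with the bound
\begin{equation}\label{eq:hung}
|\Irr_{p'}(G)|\ge \frac{\exp(P/P')-1}{p-1}+2\sqrt{p-1}-1\qquad(P\ne1).
\end{equation}
He also suggested that both statements hold inside the principal block, and possibly inside each block of maximal defect.

Ruhstorfer and Schaeffer Fry \cite{RSF} have since established continuity in $\Irr_{p'}(G)$ for all primes, by proving the Isaacs--Navarro Galois conjecture. Their bijection is not shown to respect blocks. Malle, Mart\'inez and Vallejo \cite{MMV} proved continuity in the principal block for $p=2$, and reduced the principal block case for odd $p$ to simple groups. Our first result covers all blocks at odd primes, with no condition on the defect. We write $\Irr_0(B)$ for the set of height-zero characters of a block $B$, and $k_0(B)$ for its size.

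\begin{theorem}\label{thm:cont}
Let $p$ be odd, $B$ a $p$-block of a finite group with defect group $D$, and $\exp(D/D')=p^a$. For $\beta\ge2$, the set $\Irr_0(B)$ contains a character of level $\beta$ if and only if $\beta\le a$.
\end{theorem}

In particular, the exponent conjecture of Isaacs and Navarro \cite{IN02} holds block by block for odd $p$. The second result improves \eqref{eq:hung} to the best possible bound when $a\ge2$, again inside any single block.

\begin{theorem}\label{thm:bound}
Let $p$ be any prime and $B$ a $p$-block of a finite group with defect group $D$. If $\exp(D/D')=p^a\ge p^2$, then
\[k_0(B)\ge\frac{p^a-1}{p-1}+p-1.\]
Equality holds if and only if $D$ is cyclic and $B$ has inertial index $p-1$.
\end{theorem}

For odd $p$, both theorems come from the following congruence. It is taken modulo a maximal ideal of the algebraic integers containing $p$.

\begin{theorem}\label{thm:cong}
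Let $p$ be odd and let $\chi\in\Irr(G)$ lie in a $p$-block with defect group $D$. Let $y\in\bC_G(D)$ be a $p'$-element, $m\ge1$, and $D_m=D'D^{p^m}$. Then
\[\frac1{|D_m|}\sum_{u\in D_m}\chi(uy)\equiv
\begin{cases}\chi(y)&\text{if }\lev(\chi)\le m,\\ 0&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{corollary}\label{cor:NT}
Let $p$ be odd and let $\chi\in\Irr(G)$ have level $\beta\ge2$.
\begin{enumerate}[\rm(i)]
\item If $\chi$ has height zero in a block with defect group $D$, then $\lev(\chi_{\bN_G(D)})=\beta$.
\item If $p\nmid\chi(1)$, then $\QQ_p(\chi_P)=\QQ_{p^\beta}$. In particular, $p$ does not divide $[\QQ_{p^\beta}:\QQ(\chi)\cap\QQ_{p^\beta}]$.
\end{enumerate}
\end{corollary}

For odd $p$, part (i) is \cite[Conjecture A]{HSF}, and part (ii) consists of Conjectures C and B3 of \cite{NT21}. These two appear as Conjectures 3.4 and 8.1 in \cite{Hung}; see \cite{HNT} for their recent status.

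\begin{remark}
We do not prove Theorem \ref{thm:cont}, Theorem \ref{thm:cong} or Corollary \ref{cor:NT} for $p=2$. The case $p=2$ of Theorem \ref{thm:bound} is a short deduction from Ruhstorfer's proof of the Alperin--McKay conjecture at that prime \cite{Ruh25}. We add nothing to the count when $a=1$. There the expected bound is $2\sqrt{p-1}$, which is proved for $k_0(B)$ in principal blocks in \cite{HSFV}, and for $|\Irr(B)|$ in all blocks of positive defect in \cite{Fan}.
\end{remark}

\begin{remark}
Counting the constituents of $\chi_P$ of a given level modulo $p$ is an idea of Isaacs and Navarro \cite{IN24}, who proved Corollary \ref{cor:NT}(ii) for $p$-solvable groups. It is also used in \cite{HSF}, and working modulo induced characters is central to \cite{Evs}. We refine this count to a ring homomorphism which makes sense in every block and is compatible with Lusztig induction. For odd $p$ we use the classification of finite simple groups, but no form of the McKay conjecture.
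\end{remark}

Section \ref{sec:delta} constructs the homomorphism and states a technical form of Theorem \ref{thm:cong}. In Section \ref{sec:cont} we derive Theorems \ref{thm:cont} and \ref{thm:cong} and Corollary \ref{cor:NT} from it. Section \ref{sec:red} reduces the technical statement to quasisimple groups with automorphisms, which are treated in Sections \ref{sec:simple} and \ref{sec:A}. Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}.

\section{$p$-Rationality level and linear constituents}\label{sec:delta}

Until Section \ref{sec:bound}, the prime $p$ is odd. We follow \cite{Nav98,Nav18} for characters and blocks. We write $d(B)$ for the defect of a block and put $p^{d(\chi)}=|G|_p/\chi(1)_p$.

For $m\ge1$, let $\sigma_m$ be the Galois automorphism that fixes $p'$-roots of unity and raises $p$-power roots of unity to the power $1+p^m$. It has $p$-power order on every cyclotomic field, and it fixes every block. It fixes $\chi$ if and only if $\lev(\chi)\le m$. The $\langle\sigma_1\rangle$-orbit of a character of level $\beta\ge1$ has length $p^{\beta-1}$. We fix $m$ and write $\sigma=\sigma_m$.

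Let $k=\overline{\mathbb F}_p$, let $\OO_0$ be its ring of Witt vectors, and let $\OO$ be obtained from $\OO_0$ by adjoining enough $p$-power roots of unity. Reduction $\OO\to k$ is denoted by $*$.

Let $R$ be a $p$-group with group of linear characters $\Lin(R)$. Let $L$ be an $\OO R$-lattice, and $L_\lambda$ the sublattice on which $R$ acts through $\lambda\in\Lin(R)$. For an $R$-endomorphism $\alpha$ of $L$, define an element of the group algebra $k[\Lin(R)]$ by
\[\delta_R(L,\alpha)=\sum_{\lambda\in\Lin(R)}\tr(\alpha|L_\lambda)^*\,\lambda^{p^m}.\]
If $R\le G$, $L$ affords the character $\chi$ of $G$, and $\alpha$ is the action of $w\in(\OO G)^R$, we write $\delta_{R,w}(\chi)$. This is additive in $\chi$ and compatible with inflation. For a linear character $\nu$, let $\Delta_{R,w}(\chi,\nu)$ be the coefficient of $\nu_R$ in $\delta_{R,w}(\chi)$.

\emph{The letters $y,y'$ always denote $p'$-elements centralizing the $p$-subgroup in question.} The left side in Theorem \ref{thm:cong} reduces to $\Delta_{D,y}(\chi,1)$.

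\begin{lemma}\label{lem:trace}
If $\alpha$ is a relative trace from a proper subgroup of $R$, then $\delta_R(L,\alpha)=0$. This applies to every $\alpha$ if $L$ is induced from a proper subgroup.
\end{lemma}

\begin{proof}
Write $\alpha=\mathrm{Tr}_{R_0}^R(\alpha_0)$ with $|R:R_0|=p$. Let $\lambda\in\Lin(R)$ restrict to $\lambda_0\in\Lin(R_0)$. The $p$ extensions of $\lambda_0$ have the same $p^m$th power, and their eigenspaces add up to the $\lambda_0$-eigenspace. On that space $\alpha$ has trace $p\,\tr(\alpha_0|L_{\lambda_0})\in p\OO$. The last assertion is Higman's criterion.
\end{proof}

Since $p$-groups are monomial, a module affording $\chi$ is a direct sum of lines that are permuted by $R$ and stabilized by $y$. Choose any such decomposition. If $R$ fixes the line $\ell$, let $\lambda_\ell$ and $y_\ell$ be the character of $R$ and the eigenvalue of $y$ on $\ell$.

\begin{lemma}\label{lem:lines}
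\begin{enumerate}[\rm(i)]
\item We have $\delta_{R,y}(\chi)=\sum_\ell y_\ell^*\lambda_\ell^{p^m}$, summed over the $R$-fixed lines. Hence $\delta_{R,y}$ is multiplicative in $\chi$, and the coefficients of $\delta_{R,y}(\chi)$ add up to $\chi(y)^*$.
\item If $R_1\nor R$ and $\nu\in\Lin(R)$, then $\Delta_{R_1,y}(\chi,\nu)=\sum_\mu\Delta_{R,y}(\chi,\mu)$, summed over the $\mu\in\Lin(R)$ that agree with $\nu$ on $R_1$.
\item If $\psi$ is a character of $H\le G$, then $\delta_{R,y}(\psi^G)=\sum\delta_{R,y}({}^g\psi)$, summed over the cosets $gH$ fixed by $R\times\langle y\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nontrivial $R$-orbits of lines or of cosets contribute nothing, by Lemma \ref{lem:trace}. Cosets moved by $y$ contribute trace zero. This gives (i) and (iii). For (ii), note that $R$ permutes the $R_1$-fixed lines with given $y_\ell$ and with $\lambda_\ell^{p^m}=\nu_{R_1}$, and count them modulo $p$.
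\end{proof}

\begin{lemma}\label{lem:galois}
Let $\chi$ be any character, and $\nu$ a linear character of $p$-power order with $\chi^\sigma=\chi\nu$. Then $\delta_{R,y}(\chi)=\chi(y)^*\nu_R$.
\end{lemma}

\begin{proof}
The trace of $y$ on $L_\lambda$ is invariant under the permutation $\pi:\lambda\mapsto\lambda^{1+p^m}\nu_R^{-1}$. Let $\mu\ne\nu_R$, and let $\omega=\mu\nu_R^{-1}$ have order $p^e$. If $\lambda^{p^m}=\mu$, then
\[\pi^i(\lambda)=\lambda\,\omega^{((1+p^m)^i-1)/p^m},\]
and the exponent has the same $p$-part as $i$. So for $i=p^{e-1}$, the map $\pi^i$ acts on $\{\lambda:\lambda^{p^m}=\mu\}$ as multiplication by a character of order $p$. The coefficient of $\mu$ therefore vanishes. Now apply Lemma \ref{lem:lines}(i).
\end{proof}

\begin{lemma}\label{lem:block}
Let $\chi$ lie in the block $B$, with idempotent $e_B$ and defect group $D$.
\begin{enumerate}[\rm(i)]
\item $\delta_{R,w}(\chi)$ is a linear combination of the $\delta_{R,y}(\chi)$, with coefficients depending only on $\Br_R(w)$.
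\item As a function of $y$, each coefficient of $\delta_{R,y}(\chi)$ is a linear combination of the traces of the simple $k\bC_G(R)\Br_R(e_B)$-modules. In particular, if $\delta_{R,y}(\chi)\ne0$ and $|R|\ge|D|$, then $R$ is a defect group of $B$.
\item Let $\varphi_B$ be the sum of these traces for $R=D$, and let $\nu$ be a linear character of $G$. Both $y\mapsto\Delta_{D,y}(\chi,\nu)$ and $y\mapsto\chi(y)^*$ are scalar multiples of $\varphi_B$. The second function is nonzero if and only if $\chi$ has height zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace}, each coefficient of $\delta_{R,w}(\chi)$ is the trace of $\Br_R(w)$ on a $k\bC_G(R)$-module. A group element and its $p'$-part have the same trace there, whence (i). Replacing $w$ by $we_B$ changes nothing, and the traces of the simple modules are linearly independent, whence (ii).

For $R=D$, the blocks of $k\bC_G(D)\Br_D(e_B)$ are conjugate under $\bN_G(D)$, and each has one simple module. Both functions in (iii) are $\bN_G(D)$-invariant, so they are multiples of $\varphi_B$. Finally, $|G:\bC_G(y)|\chi(y)/\chi(1)$ is always integral, and it is a unit when $y$ lies in a defect class of $B$. This gives the last assertion.
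\end{proof}

Let $\Omega$ be a quasi-projective variety in characteristic $r\ne p$, with commuting free actions of finite groups $G$ on the left and $H$ on the right. For $\phi\in\Irr(H)$, let $I_\Omega(\phi)$ be the virtual character of $G$ afforded by $\sum_i(-1)^iH^i_c(\Omega)\otimes_H\phi$. It does not depend on the prime used for the cohomology.

\begin{lemma}\label{lem:variety}
\begin{enumerate}[\rm(i)]
\item $\delta_{R,y}(I_\Omega(\phi))$ is a linear combination of pull-backs along $f$ of elements $\delta_{f(R),y'}(\phi)$. Here $f:R\to H$ runs over the injective homomorphisms for which some $\omega\in\Omega$ satisfies $u\omega=\omega f(u)$ for all $u\in R$.
\item Let $\phi\in\Irr(b)$ and $\chi\in\Irr(B)$. If $I_\Omega(\phi)=\pm\chi$ and $d(\chi)=d(\phi)$, then $d(b)\le d(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rickard's theorem \cite{Ric}, $H^*_c(\Omega,\ZZ_p)$ is the cohomology of a bounded complex of direct summands of permutation modules on finite $(G,H)$-bisets whose point stabilizers are stabilizers of points of $\Omega$.

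(i) Let $M$ be such a summand, cut out by an idempotent $\varepsilon$ of the permutation module, and let $L$ afford $\phi$. We compute $\delta_{R,y}(M\otimes_HL)$ from the diagonal blocks of $y\varepsilon$ with respect to the $(R,H)$-orbits. An orbit whose stabilizer does not project onto $R$ contributes zero, by Lemma \ref{lem:trace}. Any other orbit is a copy of $H$, with $R$ acting on the left through some $f$ as in the statement. The diagonal block is then left multiplication by an element of $(\OO H)^{f(R)}$, and Lemma \ref{lem:block}(i) applies.

(ii) The Lefschetz character $\mu(g,h)$ of $\Omega$ comes from bimodules that are projective on each side. So it is divisible in $\OO$ by $|\bC_G(g)|$, by \cite[\S1]{Bro}. Writing $e_B=\sum e_B(g)g$, it follows that $z=|G|^{-1}\sum_{g,h}e_B(g)\mu(g,h)h$ lies in $\bZ(\OO H)$. The central character of $\phi'\in\Irr(H)$ takes at $z$ the value
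\[\frac{|H|}{\phi'(1)}\cdot\frac{I_\Omega(\phi')(e_B)}{|G|}.\]
This is a unit for $\phi'=\phi$, hence for every $\phi'\in\Irr_0(b)$. For such $\phi'$ its valuation is at least $d(b)-d(B)$.
\end{proof}

The next statement is a converse to Lemma \ref{lem:galois}. Its proof occupies Sections \ref{sec:red}--\ref{sec:A}.

\begin{theorem}\label{thm:tech}
Let $\chi\in\Irr(G)$ lie in a block with defect group $D$, and let $\nu$ be a linear character of $G$ of $p$-power order. If $\Delta_{D,y}(\chi,\nu)\ne0$ for some $y$, then $\chi^\sigma=\chi\nu$.
\end{theorem}

\section{$p$-Rationality of height-zero characters}\label{sec:cont}

In this section we assume Theorem \ref{thm:tech}. Together with Lemma \ref{lem:galois}, its case $\nu=1$ gives Theorem \ref{thm:cong}.

\begin{proof}[Proof of Corollary \ref{cor:NT}]
Take $m=\beta-1$ and choose $y$ with $\chi(y)^*\ne0$. In (ii) we take $y=1$. Theorem \ref{thm:cong} gives $\Delta_{D,y}(\chi,1)=0$. By Lemma \ref{lem:galois}, the restriction of $\chi$ to $D\times\langle y\rangle$ is not fixed by $\sigma_{\beta-1}$, so it has level $\beta$. Both parts follow, since a subfield of $\QQ_{p^\beta}$ of conductor $p^\beta$ has index prime to $p$.
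\end{proof}

Let $j\in(\OO_0G)^D$ be a source idempotent of $B$. For $\chi\in\Irr(B)$, the formula $\chi^j(u)=\chi(uj)$ defines a character of $D$, and $\chi\mapsto\chi^j$ commutes with $\sigma_1$. Since $\Br_D(j)$ is primitive, $\varphi_B$ takes the value $1$ on it. So by Lemma \ref{lem:block}, $p\nmid\chi(j)$ if and only if $\chi$ has height zero.

For $\beta\ge2$, let $\Theta_\beta$ be the sum of the linear characters of $D$ of order $p^\beta$. Let $\Theta_1$ be the sum of those of order at most $p$. Theorem \ref{thm:cong} and Lemma \ref{lem:block}(i) give, modulo $p$,
\begin{equation}\label{eq:source}
[\chi^j,\Theta_\beta]\equiv
\begin{cases}\chi(j)&\text{if }\max\{1,\lev(\chi)\}=\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}

By Puig's description of the source algebra \cite[\S44]{The}, the $(D,D)$-bimodule $j\OO Gj$ is a direct sum of bimodules $\OO[DgD]$, with $g$ running over some multiset $\mathcal I$. The number of members of $\mathcal I$ in $\bN_G(D)$ is the inertial index, which is prime to $p$. Hence, for characters $\Theta,\Theta'$ of $D$,
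\begin{equation}\label{eq:mackey}
\sum_{\chi\in\Irr(B)}[\chi^j,\Theta][\chi^j,\Theta']
=\sum_{g\in\mathcal I}\big[\Theta_{D\cap D^g},(\Theta'^g)_{D\cap D^g}\big].
\end{equation}
The character $\Theta_\beta$ is invariant under multiplication by linear characters of order $p$. So its restriction to any proper subgroup of $D$ is $p$ times a character.

\begin{proposition}\label{prop:levels}
Let $\beta\ge1$. There is $\chi\in\Irr_0(B)$ with $\max\{1,\lev(\chi)\}=\beta$ if and only if $\Theta_\beta\ne0$. In particular, Theorem \ref{thm:cont} holds.
\end{proposition}

\begin{proof}
If $\chi$ exists, then $\Theta_\beta\ne0$ by \eqref{eq:source}. Conversely, let $\lambda$ be a constituent of $\Theta_\beta$, and apply \eqref{eq:mackey} with $\Theta=\Theta_\beta$ and $\Theta'=\lambda$. Each $g\in\bN_G(D)$ contributes $1$, and each other $g$ contributes a multiple of $p$. So $p\nmid[\chi^j,\Theta_\beta]$ for some $\chi$, and \eqref{eq:source} shows that this $\chi$ is as required.
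\end{proof}

\section{Reduction to quasisimple groups}\label{sec:red}

Call a counterexample $(G,\chi,\nu)$ to Theorem \ref{thm:tech} a \emph{bad triple}. Let $\na(G)$ be the product of the orders of the nonabelian composition factors of $G$. It does not increase on passing to subgroups or quotients. We need the following result, which is proved in the next two sections.

\begin{theorem}\label{thm:simple}
Let $S$ be the universal covering group of a nonabelian simple group, and let $X=S\rtimes A$ with $A$ a $p$-group. Suppose that $(X,\chi,\nu)$ is bad, and that $\theta=\chi_S$ is irreducible with $\theta^\sigma\ne\theta$. Then there is a bad triple whose group $G$ has $\na(G)<\na(X)$.
\end{theorem}

We use freely the fact that if $B$ covers an invariant block $b$ of a normal subgroup $M$, then $D\cap M$ is a defect group of $b$.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Choose a bad triple with $(\na(G),|G:\bZ(G)|)$ lexicographically minimal. Let $B$, $D$, $y$ be as in the theorem, and put $Z=\bZ(G)$.

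\medskip
(a) \emph{$\chi$ is primitive.} Suppose that $\chi=\psi^G$ with $\psi\in\Irr(H)$ and $H<G$. Then $Z\le H$. By Lemma \ref{lem:lines}(iii), after conjugating we have $\Delta_{D,y}(\psi,\nu)\ne0$. The block of $\psi$ induces to $B$, so $D$ is a defect group for it by Lemma \ref{lem:block}(ii). Minimality gives $\psi^\sigma=\psi\nu_H$, and so $\chi^\sigma=\chi\nu$, a contradiction.

\medskip
(b) \emph{If $N\nor G$ is not central and $\theta$ is the irreducible constituent of $\chi_N$, then $\theta^\sigma\ne\theta\nu_N$.}

Suppose otherwise. By \cite[Chapter 5]{Nav18}, there is a central extension $\wh G$ of $G$, containing $N$ as a normal subgroup, to which $\theta$ extends. We may take an extension $\wh\theta$ that is faithful on the kernel of $\wh G\to G$. Then $\chi=\wh\theta\rho$ with $\rho\in\Irr(\wh G/N)$. The preimage of $Z$ acts by scalars in $\wh\theta$, so it is central in $\wh G$. Thus minimality applies to $\wh G/N$.

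Let $R$ be the Sylow $p$-subgroup of the preimage of $D$, which is a defect group for $\chi$ in $\wh G$. Lift $y$ to a $p'$-element; it centralizes $R$. By Gallagher's theorem, $\wh\theta^\sigma=\wh\theta\nu\kappa$ for a linear character $\kappa$ of $\wh G/N$. As $\sigma$ has $p$-power order, so has $\kappa$. Lemmas \ref{lem:lines}(i) and \ref{lem:galois} give
\[0\ne\Delta_{R,y}(\chi,\nu)=\wh\theta(y)^*\,\Delta_{RN/N,\,yN}(\rho,\kappa^{-1}).\]
The number $|N:\bC_N(y)|\wh\theta(y)/\theta(1)$ is a value of a central character of $N\langle y\rangle$. Since $\wh\theta(y)$ is a unit, we get $|R\cap N|\le p^{d(\theta)}$.

If $\rho'$ lies in the block $b$ of $\rho$, then $\wh\theta\rho'$ lies in the block of $\chi$. Indeed, for $g\in\wh G$ and $H/N=\bC_{\wh G/N}(gN)$, the central character of $\wh\theta\rho'$ at the class of $g$ is the product of those of $\wh\theta_H$ and $\rho'$ at the classes of $g$ and $gN$. Therefore $|R|\ge p^{d(\theta)+d(b)}$, so that $|RN/N|\ge p^{d(b)}$. By Lemma \ref{lem:block}(ii) and minimality, $\rho^\sigma=\rho\kappa^{-1}$. Hence $\chi^\sigma=\chi\nu$, a contradiction.

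\medskip
(c) \emph{Choice of $N$.} By (b), $\bO_{p'}(G)$ is central. Next, $\chi_D$ has a linear constituent $\lambda$ with $\lambda^{p^m}=\nu_D$. The constituent of $\chi$ on $\bO_p(G)\le D$ is the restriction of $\lambda$, so $\bO_p(G)$ is central by (b) as well. If $G$ were abelian, the same observation would give $\chi^\sigma=\chi\nu$. So $G$ has a component. Let $N$ be its normal closure, and $\theta$ the constituent of $\chi_N$. Then $\nu_N=1$ and $\theta^\sigma\ne\theta$.

\medskip
(d) \emph{$G=NZD$.} Put $G_0=NZ\langle D,y\rangle$. Some constituent $\psi$ of $\chi_{G_0}$ has $\Delta_{D,y}(\psi,\nu)\ne0$. The defect groups of its block have order at most $|D\cap NZ|\,|G_0:NZ|_p=|D|$. Since $\psi$ lies over $\theta$, the triple $(G_0,\psi,\nu)$ is bad. Hence $G=G_0$.

Now $G_1=NZD$ is normal of $p'$-index. The block $B$ covers a unique block $b_1$ of $G_1$, which has defect group $D$. Take $y'\in\bC_{G_1}(D)$ in a defect class of $b_1$, and take $\chi_0\in\Irr_0(B)$. The restriction of $\chi_0$ to $G_1$ is a sum of a $p'$-number of height-zero characters of $b_1$, all of the same degree. Their values at $y'$ are congruent units, so $\chi_0(y')^*\ne0$. By Lemma \ref{lem:block}(iii), $\Delta_{D,y'}(\chi,\nu)\ne0$. As before we obtain a bad triple for $G_1$, and so $G=G_1$.

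Since $\chi$ is primitive and $G/NZ$ is a $p$-group, $\chi_N=\theta$. Multiplying $y$ by a central element, we may assume that $y\in N$.

\medskip
(e) \emph{Passage to one component.} The components $S_1,\dots,S_t$ of $N$ are permuted transitively by $D$, so $t$ is a power of $p$. Let $D_1=\bN_D(S_1)$, and choose $u_i\in D$ conjugating $S_1$ to $S_i$, with $u_1=1$. The module affording $\chi$ is $V_1\otimes\dots\otimes V_t$ with $V_i$ a simple $S_i$-module. Elements of $D$ act by tensor products of maps between the factors. The character $\theta_1$ of $V_1$ is not $\sigma$-fixed.

Let $S$ be the universal cover of $S_1$, and $A$ a Schur cover of $D_1$. Then $V_1$ extends to a module for $X=S\rtimes A$, with character $\chi_1$. Let $Q$ be the Sylow $p$-subgroup of the preimage of $D\cap S_1$ in $S$, and put $R=QA$. As $Q$ is a defect group for $\theta_1$, the defect groups for $\chi_1$ have order at most $|R|$. The groups $R$ and $D_1$ have the same image in $PGL(V_1)$. The number of $p'$-elements of $S^t$ lifting $y$ is prime to $p$, so $D$ fixes one of them, say $(y_1,\dots,y_t)$. Then $R$ centralizes $y_1$.

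Decompose $V_1$ into lines permuted by $R$ and stabilized by $y_1$. Transport this decomposition to each $V_i$ by $u_i$, and take tensor products. The $D$-fixed lines are the $\wt\ell=\bigotimes_iu_i\ell$ with $\ell$ fixed by $R$. On $\wt\ell$, the element $y$ acts as $(y_1)_\ell^{\,t}$, and $Q$ acts through $\lambda_\ell$. For $u\in D$, write $uu_i=u_{i'}v_i$ with $v_i\in D_1$, and lift $v_i$ to $\wh v_i\in A$. Then
\[\lambda_{\wt\ell}(u)=c(u)\prod_i\lambda_\ell(\wh v_i),\]
with $c(u)$ independent of $\ell$. So $\lambda_{\wt\ell}^{p^m}$ depends only on $\lambda_\ell^{p^m}$. As $t$ is a power of $p$, Lemma \ref{lem:lines}(i) gives
\[0\ne\Delta_{D,y}(\chi,\nu)=\sum_\mu\Delta_{R,y_1}(\chi_1,\mu)^t,\]
summed over a set of linear characters $\mu$ of $R$ that are trivial on $Q$. These are characters of $X/S$. So some $(X,\chi_1,\mu)$ is bad. Since $\na(X)\le\na(G)$, Theorem \ref{thm:simple} contradicts minimality.
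\end{proof}

\section{Simple groups: alternating, sporadic and Lie type}\label{sec:simple}

We keep the notation of Theorem \ref{thm:simple}. Let $D$ be a defect group for $\chi$, with $\Delta_{D,y}(\chi,\nu)\ne0$. Then $X=SD$, and $Q=D\cap S$ is a defect group for $\theta$. Also $\nu_S=1$ and $\lev(\theta)\ge2$.

\begin{proposition}\label{prop:small}
The group $S/\bZ(S)$ is not alternating, sporadic, the Tits group, or of Lie type with exceptional Schur multiplier.
\end{proposition}

\begin{proof}
Every character value of the double cover of an alternating group is rational or quadratic, hence $\sigma$-fixed. This leaves finitely many groups, including the covers of $A_6$ and $A_7$. For these we use two facts about their character tables.
\begin{enumerate}[(T1)]
\item Every character of height zero has level at most $1$; see the proof of \cite[Theorem 5.2]{HSF}.
\item If a character has level at least $2$, then it lies in a block of maximal defect and $p\nmid|\mathrm{Out}(S)|$.
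\end{enumerate}
Fact (T2) is read from \cite{Atlas,CTbl}. A character of level at least $2$ exists only if some $g$ is not conjugate to $g_p^{1+p}g_{p'}$, and this condition is unchanged by central $p'$-extensions. Among the simple groups on the list it holds only for $J_3$ with $p=3$. So apart from $J_3$, only the covers with centre of order divisible by $3$ need inspection, for $p=3$.

By (T2), $Q$ is a Sylow $p$-subgroup of $S$ and $D=Q\bC_D(S)$. The second factor acts by scalars in $\chi$. By (T1) and \cite[Theorem B]{NT19}, $Q/Q'$ is elementary abelian. So all linear constituents of $\chi_D$ have the same $p^m$th power, and $\delta_{D,y}(\chi)$ is $\chi(y)^*$ times a single character. But $\chi$ has positive height by (T1), so $\chi(y)^*=0$, a contradiction.
\end{proof}

We may now assume that $S=\bG^F$, with $\bG$ simple and simply connected in characteristic $r$ and $F$ a Steinberg endomorphism. We refer to \cite{DM91,GM} for the character theory. Let $\theta\in\EC(S,x)$, where $x$ is a semisimple element of the dual group.

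\begin{lemma}\label{lem:rational}
We have $x_p^{p^m}\ne1$. In particular, $p\ne r$.
\end{lemma}

\begin{proof}
Suppose that $x_p^{p^m}=1$. Choose a regular embedding $\bG\le\wt\bG$, put $\wt S=\wt\bG^F$, and let $\wt\theta\in\EC(\wt S,\wt x)$ lie over $\theta$. The element $\wt x_p^{\,p^m}$ is central, so it defines a linear character $\kappa$ of $\wt S/S$ of $p$-power order. On each Deligne--Lusztig character belonging to $\wt x$, the automorphism $\sigma$ acts as multiplication by $\kappa$. Hence $\psi\mapsto\psi^\sigma\kappa^{-1}$ is a permutation of $\EC(\wt S,\wt x)$ of odd order that preserves all multiplicities in Deligne--Lusztig characters.

By Jordan decomposition and the known multiplicities of unipotent characters (\cite[\S6]{DM90}, \cite[\S4.5]{GM}), at most two characters of the series share the same multiplicities, unless $\bG$ has type $E_8$ and $x=1$. In that case $[\QQ(\theta):\QQ]$ divides $4$, by \cite[\S4.5]{GM}. So $\wt\theta^\sigma=\wt\theta\kappa$ in every case. (For Frobenius endomorphisms, compare \cite{SV}.)

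Thus $\sigma$ acts on the $\wt S$-orbit of $\theta$ as some element $g$ of the abelian group $\wt S/S$. Since $\theta^\sigma\ne\theta$, the orbit has length divisible by $p$. Hence $x\ne1$ and $\bG$ has type $A$ or $E_6$. Then $\wt\theta$ is determined by its multiplicities, by the references above.

We may take $\wt\bG=GL_n$, or the central product of $\bG$ with a one-dimensional torus in type $E_6$. Let $\gamma$ be transpose-inverse in the first case. In the second, let it be the graph automorphism combined with inversion of the torus. Then $\gamma$ commutes with $F$ and inverts $\wt S/S$. By Lang's theorem it inverts any given $F$-stable maximal torus, up to conjugation by $\wt S$. So it sends each Deligne--Lusztig character to its complex conjugate.

It follows that $\psi\mapsto\overline{\psi^\gamma}$ fixes $\wt\theta$. This map permutes the orbit of $\theta$, commutes with $\sigma$, and inverts the action of $g$. Therefore $\sigma^2$ fixes $\theta$. As $\sigma$ has odd order, this is a contradiction.
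\end{proof}

\subsection{Deligne--Lusztig varieties with automorphisms}\label{sub:DL}
Let $X=N\rtimes A$ with $N=\bG^F$. Here $\bG$ is as above, or is the slightly larger group defined in \S\ref{sub:A2}. We make $X$ act on a Deligne--Lusztig variety by Digne's restriction of scalars \cite{Dig}, which was used for a similar purpose by Ruhstorfer \cite{Ruh22}.

Let $\Gamma$ be the group of abstract automorphisms of $\bG$ generated by the standard field and graph endomorphisms. Then $\Aut(S)=\bC_{\bG_\ad\rtimes\Gamma}(F)/\langle F\rangle$, by \cite[\S2.5]{GLS}. For $X_1\le X$, let $\wh X_1\le \bG_\ad\rtimes\Gamma$ be the preimage of the image of $X_1$ in $\Aut(S)$. The exponent of the field part gives a surjection $\deg:\wh X\to\ZZ$, with $h=\deg F>0$. The subgroup $\wh X_1^0$ of elements of degree zero consists of algebraic automorphisms.

Suppose that $X=NX_1$, and that $\bH\bU$ is a parabolic subgroup with unipotent radical $\bU$ such that
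\begin{equation}\label{eq:setup}
\wh X_1\text{ normalizes }\bH,\qquad \wh X_1^0\text{ normalizes }\bU,\qquad X_1\cap N=H:=\bH^F.
\end{equation}
Choose $F_0\in\wh X_1$ of degree $1$, and let
\[\ul\bG=\{(g_i)_{i\in\ZZ}: g_i\in\bG,\ g_{i+h}=F(g_i)\}.\]
We make this an algebraic group isomorphic to $\bG^h$ by taking $F_0^{-i}(g_i)$, $0\le i<h$, as coordinates. The shift $(F'g)_i=g_{i+1}$ is a Steinberg endomorphism with fixed group $N$. The pairs $(\ul\bG,F')$ and $(\bG,F)$ give the same Deligne--Lusztig characters and Lusztig series.

An element $\alpha\in\wh X$ acts by $(\alpha g)_i=\alpha(g_{i-\deg\alpha})$. This action is algebraic in the chosen coordinates and commutes with $F'$, and $F$ acts trivially. So $X$ acts on $\ul\bG$, extending its action on $N$. The conditions $g_i\in\bH$ and $g_i\in F_0^i(\bU)$ define an $X_1$-stable Levi subgroup $\ul\bH$ and unipotent radical $\ul\bU$. Put
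\[Y=\{g\in\ul\bG:g^{-1}F'(g)\in\ul\bU\},\qquad \Omega=X\times^NY.\]
The group $X$ acts on $\Omega$ on the left, and $X_1$ acts on the right by $(v,g)\alpha=(v\alpha,\alpha^{-1}g\alpha)$. Both actions are free. For a character $\Phi$ of $X_1$, the restriction of $H^i_c(\Omega)\otimes_{X_1}\Phi$ to $N$ is $H^i_c(Y)\otimes_H\Phi_H$.

\begin{proposition}\label{prop:levi}
Let $(X,\chi,\nu)$ be bad, with $X=N\rtimes A$ as above and $\nu_N=1$. Suppose that $\theta=\chi_N$ lies in $\EC(N,x)$ and is not $\sigma$-fixed, and that $p\ne r$. Let $z$ be $x_p$ or $x_{p'}$; in type $D_4$ assume that $z=x_p$ has order at least $p^2$. If $\bC_{\bG^*}(z)$ lies in a proper Levi subgroup, then there is a bad triple whose group has smaller $\na$ than $X$.
\end{proposition}

\begin{proof}
Let $\bH_0^*$ be the smallest Levi subgroup containing $\bC_{\bG^*}(z)$. Duality attaches to $(\bH_0^*,x)$ an $N$-class of pairs $(\bH_0,\EC(H_0,x))$, where $H_0=\bH_0^F$. The series of $\theta$ is $X$-stable, and duality is compatible with automorphisms \cite[Proposition 7.2]{Tay}. So this class is $X$-stable, and $X=NX_0$ for the stabilizer $X_0$ of one pair.

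Since $\bC_{\bG^*}(x)\le\bH_0^*$, we have $X_0\cap N=H_0$. Diagonal automorphisms are induced by $\bH_0$ modulo $N$, and they preserve Lusztig series. Hence the elements of $\wh X_0^0\cap\bG_\ad$ are induced by $\bH_0$.

Let $\bS$ be the identity component of the group of fixed points of $\wh X_0^0$ on $\bZ(\bH_0)$. We claim that $\bS$ is not central in $\bG$. As $X/N$ has odd order, this is clear unless $p=3$, $\bG$ has type $D_4$, and $\wh X_0^0$ contains an element $\tau$ inducing triality. In that case $\bH_0^*=\bC_{\bG^*}(x_3)$, and the dual of $\tau$ fixes the element $x_3$ of the torus $\bZ(\bH_0^*)$. If $\bS=1$, then $1+\tau+\tau^2=0$ on this torus, so $x_3^3=1$. This contradicts the hypothesis and proves the claim.

Put $\bH=\bC_\bG(\bS)$ and $X_1=HX_0$, and let $\bU$ be defined by a generic cocharacter of $\bS$. Then \eqref{eq:setup} holds, $\bH$ is a proper Levi subgroup containing $\bH_0$, and $\na(X_1)<\na(X)$.

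Lusztig induction along $Y$ gives, up to sign, a bijection $\EC(H,x)\to\EC(N,x)$. It multiplies degrees by $|N:H|_{r'}$. Let $\phi$ correspond to $\theta$; by uniqueness it is $X_1$-invariant. Compute cohomology at a prime not dividing $|X|$. By \cite[Th\'eor\`eme 11.8]{BR}, the $\phi$-isotypic part of $H^*_c(Y)$ is concentrated in one degree $i$. With $e_\phi$ the idempotent of $\phi$, the $X_1$-module $\mathrm{Hom}_X(H^i_c(\Omega)e_\phi,\chi)$ therefore affords an extension $\wh\phi$ of $\phi$, and $I_\Omega(\wh\phi)=\pm\chi$. Moreover $d(\wh\phi)=d(\chi)$.

The map $\Omega\to X/N$ is equivariant, so each $f$ in Lemma \ref{lem:variety}(i) satisfies $\nu\circ f=\nu_D$. Hence $\Delta_{f(D),y'}(\wh\phi,\nu)\ne0$ for some $f$ and $y'$. By Lemmas \ref{lem:variety}(ii) and \ref{lem:block}(ii), $f(D)$ is a defect group for $\wh\phi$. Finally, $\phi^\sigma\ne\phi$, because Lusztig induction commutes with $\sigma$. So $(X_1,\wh\phi,\nu)$ is bad.
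\end{proof}

Suppose that $\bG$ is not of type $A$. Then the quasi-isolated elements of the adjoint group $\bG^*$ have order at most $6$, by \cite{Bon}. By Lemma \ref{lem:rational}, $x_p$ has order at least $9$, so its centralizer lies in a proper Levi subgroup. Proposition \ref{prop:levi} now proves Theorem \ref{thm:simple} for these groups.

\section{Linear and unitary groups}\label{sec:A}

Here $S=SL_n^\epsilon(q)$, where $\epsilon=1$ for linear groups and $\epsilon=-1$ for unitary groups. Unitary groups are defined by the identity Gram matrix. Recall that $x_p^{p^m}\ne1$.

\subsection{The case where $p\mid q-\epsilon$ and $x$ is a $p$-element}
We show that this case does not occur. By \cite{FS}, $\theta$ lies in the principal block, and hence so does $\chi$. Thus $D$ is a Sylow $p$-subgroup of $X$. Comparing with the trivial character in Lemma \ref{lem:block}(iii), we may take $y=1$.

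Let $\bT$ be the diagonal torus, $T=\bT^F$, and $T_p=\bO_p(T)$. Let $F_1$ be the standard endomorphism that generates the Sylow $p$-subgroup of the field automorphisms and has $F$ as a power. It commutes with permutation matrices. Let $X_1\le X$ consist of the elements acting as members of $\bT_\ad^F\langle F_1\rangle$. Then $X=SX_1$, and \eqref{eq:setup} holds with $\bH=\bT$ and $\bU$ the upper unitriangular group.

Let $W\le S$ be a Sylow $p$-subgroup of the group of permutation matrices. It normalizes $X_1$, and $X_1W$ has $p'$-index in $X$. So we may take $D=R\rtimes W$ with $T_p\le R=D\cap X_1$. As $W/W'$ is elementary abelian, the $p^m$th powers in $\Lin(D)$ are trivial on $W$, and so is $\nu$. Lemma \ref{lem:lines}(ii) gives
\[\Delta_{R,1}(\chi,\nu)=\Delta_{D,1}(\chi,\nu)\ne0.\]

Now regard $\Omega$ as having $X_1$ acting on the left and $X$ on the right. The closed subvariety $\Omega_1=X\times^SS$ is a copy of $X$, so $I_{\Omega_1}(\chi)=\chi_{X_1}$. Suppose that the $X$-orbit of $(v,g)\in\Omega$ is stabilized by $R$. Then $T_p$ centralizes $g^{-1}F'(g)\in\ul\bU$. Since $\bC_\bG(T_p)=\bT$, this forces $g\in S$. So Lemma \ref{lem:variety}(i) shows that $\Omega\setminus\Omega_1$ contributes nothing, and
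\[\Delta_{R,1}(I_\Omega(\chi),\nu)=\Delta_{R,1}(\chi,\nu)\ne0.\]

Hence, for some $i$, the $T$-module $H^i_c(Y)\otimes_S\theta$ contains a character $\xi$ whose restriction to $T_p$ has order dividing $p^m$. By the disjointness theorem \cite[Proposition 13.3]{DM91}, $x$ is geometrically conjugate to the element dual to $\xi$ or $\xi^{-1}$. So $x_p^{p^m}=1$, a contradiction.

\subsection{The remaining cases}\label{sub:A2}
Put $c=n_p$ if $p\mid q-\epsilon$, and $c=1$ otherwise. Replace $\bG$ by the connected reductive group
\[\{(g,z)\in GL_n\times GL_1:\det g=z^c\}.\]
Its derived group is $SL_n$, its centre has $c$ components, and $\bG_\ad\rtimes\Gamma$ acts on it naturally. Its group of $F$-fixed points is $N=J\times C$, where $C$ is a central $p$-group and $J/S$ is a cyclic $p'$-group. Both factors are $A$-invariant.

We first move the bad triple to $X'=J\rtimes A$. Let $J_0/S=\bC_{J/S}(A)$. Then $J_0$ normalizes $X$ and fixes $\nu$, and Lemma \ref{lem:lines}(iii) gives
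\[\Delta_{D,y'}(\chi^{X'},\nu)=\sum_{g\in J_0/S}\Delta_{D,y'}(\chi^g,\nu)\qquad(y'\in\bC_X(D)).\]
Let $B$ be the block of $\chi$. If $g$ stabilizes $B$, we may adjust it by an element of $X$ so that it normalizes $D$. It then fixes $\varphi_B$, so its term equals $\Delta_{D,y'}(\chi,\nu)$ by Lemma \ref{lem:block}(iii). The number of these terms is prime to $p$. The other terms involve different simple modules of $\bC_X(D)$, by Lemma \ref{lem:block}(ii). So the sum is not identically zero.

Hence $\Delta_{D,y'}(\chi',\nu)\ne0$ for some $y'$ and some $\chi'\in\Irr(X')$ lying over $\chi$. The defect groups for $\chi'$ have order at most $|Q||A|=|D|$. The restriction $\chi'_J$ is irreducible. Otherwise $\chi'$ would be induced from a proper subgroup containing $J$, and $\delta_{D,y'}(\chi')$ would vanish because $X'=JD$. Also $\chi'_J$ is not $\sigma$-fixed, because it lies over $\theta$ and $p\nmid|J:S|$. Inflating $\chi'$ gives a bad triple for $N\rtimes A$, with defect group $CD$.

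Now $\chi'_N\in\EC(N,x')$ for some $x'$ mapping to $x$. If $p\nmid q-\epsilon$, then $\bG^*\cong GL_n$, and the centralizer of the noncentral element $x'_p$ is a proper Levi subgroup. If $p\mid q-\epsilon$, then $x_{p'}\ne1$ by the previous subsection. The component group of $\bC_{\bG^*}(x'_{p'})$ has order dividing $c$, and exponent dividing the order of $x'_{p'}$. So this centralizer is connected, and it is a proper Levi subgroup. In either case Proposition \ref{prop:levi} applies.

This completes the proof of Theorem \ref{thm:simple}, and therefore of Theorem \ref{thm:tech}.

\section{A sharp $p$-local lower bound for $k_0(B)$}\label{sec:bound}

We first refine Theorem \ref{thm:cont} for noncyclic defect groups, using the notation of Section \ref{sec:cont}.

\begin{proposition}\label{prop:two}
Let $p$ be odd, $D$ noncyclic and $2\le\beta\le a$. Then $\Irr_0(B)$ contains at least $2p^{\beta-1}$ characters of level $\beta$.
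\end{proposition}

\begin{proof}
Put $\Theta=\Theta_\beta$. Let $1\le\gamma\le\beta$. The $\langle\sigma_\gamma\rangle$-orbits on the constituents of $\Theta$ have length $p^{\beta-\gamma}$. So $p^{\beta-\gamma}$ divides $[\Phi,\Theta]$ for every $\sigma_\gamma$-fixed character $\Phi$ of $D$.

Apply \eqref{eq:mackey} with $\Theta'=\Theta$. A term with $g\in\bN_G(D)$ is the number of elements of order $p^\beta$ in $\Lin(D)$. This is divisible by $p^\beta$, since $\Lin(D)$ is not cyclic. Any other term equals $p[\Theta,\Phi]$, where $\Phi$ is induced from the $\sigma_1$-fixed character $p^{-1}(\Theta^g)_{D\cap D^g}$. Therefore
\[\sum_{\chi\in\Irr(B)}[\chi^j,\Theta]^2\equiv0\pmod{p^\beta}.\]

The summand is constant on $\langle\sigma_1\rangle$-orbits. An orbit of level greater than $\beta$ has length divisible by $p^\beta$. An orbit with $\gamma=\max\{1,\lev(\chi)\}<\beta$ contributes a multiple of $p^{\gamma-1+2(\beta-\gamma)}$, hence of $p^\beta$. The orbits of level $\beta$ have length $p^{\beta-1}$. So by \eqref{eq:source}, the sum of $\chi(j)^2$ over representatives of the height-zero orbits of level $\beta$ is divisible by $p$. There is at least one such orbit, and no term is divisible by $p$. Hence there are at least two.
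\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $D$ is cyclic and $B$ has inertial index $e$, then $e$ divides $p-1$ and $k_0(B)=e+(p^a-1)/e$, by \cite{Dade}. Since $a\ge2$, this expression is strictly decreasing for $1\le e\le p-1$, and the theorem follows. So assume that $D$ is not cyclic. We must show that
\[k_0(B)>p+(p+p^2+\dots+p^{a-1}).\]
For odd $p$, Propositions \ref{prop:levels} and \ref{prop:two} give
\[k_0(B)\ge1+2(p+p^2+\dots+p^{a-1}),\]
which is enough.

Let $p=2$; we need $k_0(B)>2^a$. By \cite{Ruh25} and the Fong--Reynolds theorem, we may assume that $D\nor G$ and that $B$ covers a $G$-invariant block of $D\bC_G(D)$. Then $E=G/D\bC_G(D)$ has odd order, and every $\lambda\in\Lin(D)$ lies under a member of $\Irr_0(B)$. So $k_0(B)$ is at least the number of $E$-orbits on $\Lin(D)$.

Take $\lambda$ of order $2^a$. The number of square roots of $\lambda^2$ is a power of $2$, and coprime action shows that $\bC_E(\lambda^2)$ fixes one of them. We may therefore assume that it fixes $\lambda$. An element of $E$ that normalizes a cyclic $2$-group centralizes it, so the $2^a$ powers of $\lambda$ lie in distinct orbits. Now choose $\mu\notin\langle\lambda\rangle$ of order $2$. An element of $E$ sending $\lambda\mu$ into $\langle\lambda\rangle$ would normalize $\langle\lambda^2\rangle$, hence fix $\lambda$, which is impossible. Thus $\lambda\mu$ gives one more orbit.
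\end{proof}

Applied to the principal block, Theorem \ref{thm:bound} shows that $|\Irr_{p'}(G)|\ge\frac{p^a-1}{p-1}+p-1$ whenever $\exp(P/P')=p^a\ge p^2$. The Frobenius group $C_{p^a}\rtimes C_{p-1}$ attains this value, where $C_{p-1}$ is trivial if $p=2$. Together with \cite{HSFV} for $a=1$ and \cite{MMV} for $p=2$, our results prove both principal block statements proposed in \cite{Hung}, for all primes. Continuity in non-principal $2$-blocks is not settled here.

\end{document}
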